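\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\slk}{\operatorname{sl}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}

\begin{document}

\title{Negative bands and the Slice--Bennequin Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A knot with Bennequin defect $\delta$ is the closure of a product of bands that
realizes its Seifert genus and has only $\delta+\lceil\log_2(\delta+1)\rceil$
negative factors. When the Seifert genus equals the 4--ball genus, the defect of
the Slice--Bennequin Inequality therefore determines the least number of
negative bands up to a logarithmic error. For an arbitrary knot we show that
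this number agrees stably, under connected sum, with the defect measured by
ribbon surfaces.
\end{abstract}

\maketitle

In \cite{liv} Livingston estimated the Ozsv\'ath--Szab\'o invariant $\tau$
\cite{ostau} by changing the negative crossings of a braid, and so recovered
Rudolph's Slice--Bennequin Inequality \cite{r93}. We study the converse problem.
If the inequality is nearly sharp for a knot, must the knot be nearly
quasipositive?

A {\it positive} or {\it negative band} in the braid group $B_n$ is a conjugate
of $\sigma_1$ or of $\sigma_1^{-1}$. A {\it band presentation} of a link is a
product of bands with that closure, and a link is {\it quasipositive} if it has
one with no negative bands. A presentation with $p$ positive and $q$ negative
bands determines a ribbon surface with $\chi=n-p-q$, and every orientable ribbon
surface arises in this way \cite{r83}. Its closure is a transverse link with
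self-linking number $\slk=p-q-n$. For a knot, with a surface of genus $g$, we
have
\begin{equation}\label{count}
q=g-\frac{\slk+1}{2}.
\end{equation}
Let $m(K)$ be the least number of negative bands in a presentation of $K$, and
let $\SL(K)$ be the maximal self-linking number. Write $g_4\le g_r\le g_3$ for
the 4--ball, ribbon and Seifert genera, and define the corresponding {\it
defects} $\delta_*(K)=g_*(K)-(\SL(K)+1)/2$. The Slice--Bennequin Inequality and
(\ref{count}) give
$$0\le\delta_4(K)\le\delta_r(K)\le m(K).$$

One would like to reverse these inequalities. It is an open problem whether
$\delta_4=0$ implies $m=0$; see \cite{bz,hik}. Ito and Kawamuro \cite{ik}
conjectured that $\delta_3$ negative bands always suffice, even with the surface
embedded in $S^3$. They confirmed this for 3--braids and for braids with large
fractional Dehn twist coefficient. Recently Iida and Suzuki \cite{is} settled
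the case $\delta_3=0$ for topological link types. The following results apply to
all knots.

\begin{theorem}\label{main}
Every knot $K$ has a band presentation of genus $g_3(K)$ with exactly
$\delta_3(K)+\lceil\log_2(\delta_3(K)+1)\rceil$ negative bands. In particular,
if $g_4(K)=g_3(K)$ then
$$\delta_4(K)\le m(K)\le\delta_4(K)+\lceil\log_2(\delta_4(K)+1)\rceil .$$
\end{theorem}

\begin{theorem}\label{sum}
For every knot $K$ there is an integer $s\ge0$ such that, for all knots $J$,
$$m(K\#J)\le\delta_r(K)+\max\{m(J),s\}.$$
\end{theorem}

Write $nK$ for the connected sum of $n$ copies of $K$.

\begin{corollary}\label{stable}
For every knot $K$,
$$\lim_{n\to\infty}\frac{m(nK)}{n}=\lim_{n\to\infty}\frac{\delta_r(nK)}{n}.$$
If a ribbon surface for $K$ attains the Slice--Bennequin bound, then $m(nK)$ is
bounded independently of $n$.
\end{corollary}

\begin{proof}
Both sequences are subadditive, so the limits exist, and the first is at least
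the second. Induction using Theorem~\ref{sum} gives $m(nK)\le n\delta_r(K)+s$,
which proves the last statement. The same estimate applied to $jK$ shows that
the first limit is at most $\delta_r(jK)/j$ for every $j$.
\end{proof}

These results stop short of deciding whether $\delta_4=0$ implies
quasipositivity. Nor do they prove the conjecture of \cite{ik}, since our
surfaces may have ribbon singularities.

Both proofs rest on the fact that a negative stabilization, once spent on
braiding one part of a surface, can be recovered and spent again. This is
analogous to the role of an overtwisted end in the work of Eliashberg--Murphy
\cite{em}. The preparatory argument in Section~\ref{convex} is that of
Iida--Suzuki, adapted to surfaces of positive defect.

\section{Bands and Stabilizations}

A {\it positive} or {\it negative stabilization} of $\alpha\in B_n$ is a braid
$\alpha\, w\sigma_n^{\pm1}w^{-1}\in B_{n+1}$ with $w\in B_n$. Two closed braids
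are transversely isotopic if and only if they are related by conjugations,
positive stabilizations and their inverses \cite{osh,wr}. A negative
stabilization lowers $\slk$ by 2. Its transverse isotopy class, denoted $S(X)$,
depends only on the transverse link $X$ and the component that is stabilized.
See \cite{et} for this and other basic facts about transverse links.

\begin{lemma}\label{common}
Braids with isotopic closures have, up to conjugation, a common iterated
stabilization. If the closures are transversely isotopic, all the
stabilizations can be taken to be positive.
\end{lemma}

\begin{proof}
By the ordinary and transverse Markov theorems, it is enough to show that two
stabilizations $\alpha x$ and $\alpha y$ of $\alpha\in B_n$ have a common
stabilization using the same two signs. Put $\sigma=\sigma_{n+1}$. The braid
relation shows that $\sigma y\sigma^{-1}$ and $\sigma^{-1}x\sigma$ are
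conjugates of $\sigma^{\pm1}$ by elements of $B_{n+1}$. Thus
$\alpha x(\sigma y\sigma^{-1})$ is a stabilization of $\alpha x$, and its
conjugate $\alpha(\sigma^{-1}x\sigma)y$ is a stabilization of $\alpha y$.
\end{proof}

A band presentation of a transverse link is required to have the correct
transverse isotopy class. We say that $Y$ is obtained from $X$ by {\it adding a
band} if these transverse links are the closures of $\alpha b$ and $\alpha$
respectively, for some braid $\alpha$ and band $b$.

\begin{lemma}\label{transfer}
If $Y$ is obtained from $X$ by adding a band, and $X$ has a band presentation of
Euler characteristic $\chi$, then $Y$ has one of Euler characteristic $\chi-1$.
\end{lemma}

\begin{proof}
Stabilizing a band presentation does not change its Euler characteristic. By
Lemma~\ref{common}, some iterated positive stabilization of $\alpha$ is
therefore a product of bands of Euler characteristic $\chi$. If $\alpha x$ is a
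positive stabilization of $\alpha$, then $\alpha bx=(\alpha x)(x^{-1}bx)$ is a
positive stabilization of $\alpha b$. Hence the extra band can be carried
through all the stabilizations.
\end{proof}

\begin{lemma}\label{trade}
If $Y$ is obtained from $X$ by adding a negative band, then it is obtained from
$S(X)$ by adding a positive band. The stabilized component may be taken to be
the one through either end of the band.
\end{lemma}

\begin{proof}
With $x=\sigma_{n-1}\sigma_n\sigma_{n-1}^{-1}$, the braid relation gives
\begin{equation}\label{identity}
\sigma_{n-1}^{-1}\sigma_n=x^{-1}(x\sigma_nx^{-1}).
\end{equation}
Conjugate so that the band is $\sigma_{n-1}^{-1}$. Then $Y$ is the closure of
$\alpha\sigma_{n-1}^{-1}\sigma_n$, which is the product of the negative
stabilization $\alpha x^{-1}$ and a positive band. Conjugating first by
$\sigma_{n-1}$ interchanges the two ends.
\end{proof}

\section{Connected Sums}

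\begin{lemma}\label{gather}
Suppose that a knot has a band presentation in $B_n$ with $N$ bands, $q$ of them
negative. After $q$ positive stabilizations the braid can be written
$\alpha_0c_1\cdots c_N$, where the $c_i$ are positive bands and $\alpha_0$ is
obtained from the trivial $n$--braid by $q$ negative stabilizations of its first
component.
\end{lemma}

\begin{proof}
Form a graph with vertices $1,\dots,n$ and one edge for the transposition of
each band. It is connected. We first arrange that the edge of every negative
band contains the vertex 1, using the identities
$yz=z(z^{-1}yz)=(yzy^{-1})y$.

Let $y$ be a negative band whose edge misses 1. Choose a shortest path from that
edge to 1, and let $z$ be the band giving the first edge of the path. Move $y$
next to $z$, conjugating the bands in between by $y^{\pm1}$. This does not alter
the path, and edges that contained 1 still do. Now move $y$ past $z$, keeping
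$z$ fixed. The edge of $y$ slides along that of $z$ and so is closer to 1.
Repeat this until it contains 1, and do the same for each negative band.

Next treat the negative bands from left to right. If the braid currently has $l$
strands, write the next negative band as $w\sigma_{l-1}^{-1}w^{-1}$ with
$w\in B_l$, and insert $w\sigma_lw^{-1}$ after it. This is a positive
stabilization. By (\ref{identity}) the two factors can be rewritten as
$x^{-1}c$, where $c$ is a positive band and $x$ is conjugate to $\sigma_l$ by an
element of $B_l$. Replacing $w$ by $w\sigma_{l-1}$ if necessary, the
transposition of $x$ is $(1,l+1)$.

Finally, move the $q$ factors $x^{-1}$ to the front, in order, conjugating only
positive bands. Their product is $\alpha_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sum}]
Let $\beta\in B_r$ have closure $T$, a representative of $K$ with
$\slk(T)=\SL(K)$. By \cite{r83}, $K$ has a band presentation of genus
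$g=g_r(K)$. Apply Lemma~\ref{common} to this presentation and $\beta$. We obtain
an $s$ such that $S^q(T)$ has a band presentation of genus $g$ for all $q\ge s$.

Put $q=\max\{m(J),s\}$. After stabilizing, $J$ has a band presentation with
exactly $q$ negative bands. Suppose that it has $n$ strands, $N$ bands and genus
$h$, and let $\alpha=\alpha_0c_1\cdots c_N$ be the braid given by
Lemma~\ref{gather}. Let a prime denote the shift
$\sigma_i\mapsto\sigma_{i+r-1}$.

The closure of $\beta\alpha_0'$ is the split union of $S^q(T)$ and the closure
of the trivial $(n-1)$--braid. It has a band presentation of Euler
characteristic $n-2g$. By Lemma~\ref{transfer} the closure of $\beta\alpha'$ has
one of Euler characteristic $n-N-2g$, that is, of genus $g+h$. This closure
represents $K\#J$ and has self-linking number $\SL(K)+\slk(\hat\alpha)+1$. By
(\ref{count}) the number of negative bands is $\delta_r(K)+q$.
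\end{proof}

\begin{example}
Let $J$ be the left-handed trefoil, for which $\SL(J)=-5$ and $m(J)=3$. For any
knot $K$ we have the exact equality
$$m(K\#nJ)=\delta_r(K\#nJ)\qquad\text{for all large }n.$$
Indeed, the integers $g_r(K\#nJ)-n$ are nonincreasing and at least $-|\tau(K)|$,
so they are constant for $n\ge n_0$. Put $K'=K\#n_0J$. Since $\SL+1$ is additive
(see \cite{breen}), $\delta_r(K'\#jJ)=\delta_r(K')+3j$. Theorem~\ref{sum} gives
the same upper bound for $m(K'\#jJ)$ once $j$ is large.
\end{example}

\section{Convex Seifert Surfaces}\label{convex}

We use the theory of convex surfaces \cite{gi,ho}. A convex surface $\Sigma$
with Legendrian boundary in the standard $S^3$ lies in a product
$\Sigma\times\R\subset S^3$ with contact form $\lambda+u\,dt$. Here $\lambda$ is
a 1--form and $u$ is a function on $\Sigma$. The dividing set $\Gamma=\{u=0\}$
separates the regions $R_\pm=\{\pm u\ge0\}$, and $\lambda$ is positive on
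$\Gamma$, oriented as the boundary of $R_+$.

Call a component of $R_-$ that misses $\partial\Sigma$ an {\it island}. By
Giroux's tightness criterion no circle of $\Gamma$ bounds a disk, so no island
is a disk.

\begin{lemma}\label{noannuli}
Every knot $K$ has a convex Seifert surface $\Sigma$ of genus $g_3(K)$, with
Legendrian boundary meeting $\Gamma$, such that
$\chi(\Sigma)-2\chi(R_+)=\SL(K)$ and every island has negative Euler
characteristic.
\end{lemma}

\begin{proof}
Choose a Legendrian representative with $\mathrm{tb}-\mathrm{rot}=\SL(K)$ and
$\mathrm{tb}<0$, and make a minimal genus Seifert surface convex. By \cite{ka},
$\Gamma$ has $-\mathrm{tb}$ arcs and $\mathrm{rot}=\chi(R_+)-\chi(R_-)$. This
gives the stated equation. It remains to remove annular islands, which has no
effect on $\chi(R_+)$.

Let $A$ be such an island. Suppose first that no component of $R_+$ has its
whole boundary in $A$. The two curves in $R_+$ parallel to $\partial A$ are then
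nonisolating. By Legendrian realization and Giroux flexibility
\cite[Section 3]{ho}, we may assume that $A$ lies in an annulus with coordinates
$\theta\in S^1$ and $-2\epsilon<x<2\pi+2\epsilon$, along which the contact form
is
$$\sin x\,d\theta+\cos x\,dt.$$

Choose a thin disk $D$ in the $(x,t)$--plane that meets $\{t=0\}$ in the segment
$[-\epsilon,2\pi+\epsilon]$ and meets each line $x=0,\pi,2\pi$ in one chord.
Take $\partial D$ to be horizontal near the six endpoints, and adjust its upper
side so that $\oint_{\partial D}\cot x\,dt=0$. Then $V=S^1\times D$ has convex
boundary, ruled by Legendrian meridians, with six longitudinal dividing curves.
Its contact structure is $S^1$--invariant, and the dividing set on a meridian
disk consists of the three parallel chords.

There are two other ways to join the six points by three parallel chords. Each
determines an $S^1$--invariant contact structure on $V$ agreeing with the given
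one near $\partial V$. The three contact classes in the sutured Floer homology
of $V$ sum to zero over $\Z/2$ \cite[Section 7]{hkm}.

By \cite[Theorem 1.1]{hkm}, gluing on the complement of $V$, less a ball,
induces a linear map that carries contact classes to contact classes. The
contact class of the standard $S^3$ is nonzero, and that of an overtwisted
structure is zero \cite{oscontact}. Hence one of the two replacements gives a
tight structure on $S^3$. By \cite{el92} it is isotopic to the standard one.

In either new chord diagram the ends of the segment $D\cap\{t=0\}$ are joined by
an arc crossing the chords just once. Replace $\Sigma\cap V$ by the product of
this arc with $S^1$. This is a smooth isotopy of $\Sigma$. Parametrize the arc
again by $x$. The contact form restricts to the new annulus as
$f(x)\,d\theta+f_1(x)\,dx$, where $f$ has a single zero, which is simple.

Choose $u>0$ on the annulus, equal to $\cos x$ near the ends, with $(f/u)'>0$.
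Then $f\,d\theta+f_1\,dx+u\,dt$ is a contact form extending $\lambda+u\,dt$ from
the rest of the surface. The characteristic foliation determines the germ of the
contact structure, so the new surface is convex. Its dividing set is
$\Gamma-\partial A$.

Suppose instead that some component of $R_+$ has its whole boundary in $A$. It
has one boundary circle and is not a disk, so it contains a nonseparating curve.
Fold along this curve \cite[Section 5.3]{ho}, creating a nonseparating annular
island $A'$. The previous argument now removes $A$, and then $A'$. In both cases
the number of annular islands has decreased.
\end{proof}

\section{Subsurfaces and Transverse Links}

Fix $\Sigma$ as in Lemma~\ref{noannuli}. An oriented closed 1--manifold $c$ in
the interior of $\Sigma$ is {\it good} if $u$ takes both signs on each component
and $\lambda(\dot c)>0$ at every point of $c\cap\Gamma$.

The graph in $\Sigma\times\R$ of a function $h\colon c\to\R$ is positively
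transverse exactly when $\lambda(\dot c)+u\dot h>0$. This condition allows
$\dot h$ to be increased at will where $u>0$ and decreased at will where $u<0$.
Such an $h$ therefore exists for good $c$, and the set of choices is convex. We
obtain a transverse link, smoothly isotopic to $c$, whose transverse isotopy
class is unchanged by isotopy through good curves.

By a {\it subsurface} we mean a compact surface $F$ in the interior of $\Sigma$
such that $\Sigma-F$ is connected, $\partial F$ is transverse to $\Gamma$, and
each circle of $\partial F$ meets $\Gamma$. Tilting $\partial F$ at its
crossings with $\Gamma$ makes it good, in a way that is unique up to good
isotopy. Let $T(F)$ be the resulting transverse link.

An isotopy of $F$ will be called {\it free} if each boundary circle continues to
cross $\Gamma$, and $\partial F$ and $\Gamma$ point the same way at every
tangency. The second condition says that the inward normal of $F$ points into
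$R_+$ there. Free isotopies do not change $T(F)$.

\begin{lemma}\label{selflink}
$\slk(T(F))=\chi(F)-2\chi(F\cap R_+)$.
\end{lemma}

\begin{proof}
Extend $h$ generically over $F$. Its graph is a Seifert surface whose
characteristic foliation is the kernel of $\lambda+u\,dh$. There are no singular
points on $\Gamma$, and the sign of a singular point is the sign of $u$. The
foliation exits $F$ along $\partial F$ and exits $F\cap R_+$ along $\Gamma$.
Thus the index sums $I_\pm$ over the singular points of each sign satisfy
$I_+=\chi(F\cap R_+)$ and $I_++I_-=\chi(F)$. The result follows from the formula
$\slk=I_--I_+$ \cite{be,et}.
\end{proof}

\begin{lemma}\label{finger}
Form $F'$ by pushing a finger from a circle $C\subset\partial F$ into $F$,
through $R_+$ and just across $\Gamma$. Then $T(F')=S(T(F))$, stabilized on the
component over $C$.
\end{lemma}

\begin{proof}
Only the passage across $\Gamma$ matters. After rescaling, the contact form
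there is $dy+v\,dt$, where $(v,y)$ are local coordinates on $\Sigma$ and
$R_+=\{v\ge0\}$. Before the passage the tip of the finger is an arc in $\{v>0\}$
along which $y$ decreases. Afterwards $y$ still decreases, but $v$ changes sign
twice.

Take the second arc to have the form $y-y_0=\pm v^3$ at its two crossings. Then
both arcs have Legendrian lifts, which can be chosen to agree near their ends.
In the $(t,y)$--plane the second front is the first with a zigzag added. Their
positive transverse push-offs project to good arcs, and so may be used in
constructing $T(F)$ and $T(F')$. A zigzag either preserves the push-off or
stabilizes it. By Lemma~\ref{selflink} the self-linking number has dropped by 2.
\end{proof}

\begin{lemma}\label{cut}
Let $a$ be a properly embedded arc in $F$ that misses $\Gamma$. Suppose that
both arcs of $\partial F-\partial a$ cross $\Gamma$, and let $F'$ be $F$ cut
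along $a$. Then $T(F)$ is obtained from $T(F')$ by adding a band, positive if
$a\subset R_+$ and negative if $a\subset R_-$. The same holds after stabilizing
both links any number of times at a point away from $a$.
\end{lemma}

\begin{proof}
Shorten $a$ by an isotopy, so that $\partial F$ and $\partial F'$ differ only in
a small disk $U$ missing $\Gamma$. Inside $U$ they are the two ways of joining
four alternately incoming and outgoing ends.

The hypothesis lets us prescribe $h$ at these ends. Use the same $h$ for both
links outside $U$. Give it the value 0 at the incoming ends and the value
$\pm1$, according to the sign of $u$, at the outgoing ends. Over $U$ the links
are then nearly vertical 2--strand braids that differ by a half twist. As $U$
shrinks, both links converge to the same graph with transverse edges, one of
which is a vertical edge $e$.

By a contact isotopy, move $e$ to a short arc positively transverse to the
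half-planes about the braid axis. Bennequin's braiding procedure \cite{be,osh}
moves only the subarcs on which this positivity fails, and moves them in the
complement of the remaining arcs. It thus braids the graph while fixing a
neighborhood of $e$. The two links become closed braids differing by one band.

The sign is given by Lemma~\ref{selflink}. Stabilizations made beforehand, away
from $U$, do not affect the argument.
\end{proof}

\section{Removing the Islands}

A {\it tab} is a disk component of $F\cap R_-$ bounded by one arc of
$\partial F$ and one arc of $\Gamma$. A {\it strip} is a rectangular component
with two sides on $\partial F$ and two ends on $\Gamma$. Call $F$ {\it standard}
if each component of $F\cap R_-$ is a tab, a strip or an island.

Any component $Q$ of $F\cap R_-$ that meets $\partial F$ is a collar of
$Q\cap\Gamma$ with 1--handles attached. If there are no handles it is a tab.
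Otherwise we can push the collar across $\Gamma$, except at the feet of the
handles. This free isotopy replaces $Q$ by strips.

Mark a point $*\in\partial F$, away from all modifications, and let $C$ always
denote the boundary circle through $*$. Let $T_k(F)$ be $T(F)$ stabilized $k$
times on the component over $C$. Write $(F,k)\succ(F',k')$ if $T_k(F)$ is
obtained from $T_{k'}(F')$ by successively adding $\chi(F')-\chi(F)$ bands. This
relation is transitive. We use three moves on standard subsurfaces.

\begin{enumerate}
\item {\it Cutting along an arc in $R_+$} gives $(F,k)\succ(F',k)$.

To apply Lemma~\ref{cut}, first grow a tab from each of the two boundary arcs in
its statement. This is done by pushing a finger out through $\Sigma-F$ until it
first crosses $\Gamma$. Such a finger exists because $\Sigma-F$ is connected and
meets $\Gamma$, and the isotopy is free.

\item {\it Cutting across a strip} gives $(F,k)\succ(F',k)$. If both sides of
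the strip lie on $C$, it also gives $(F,k)\succ(F',k+1)$.

The band is negative by Lemma~\ref{cut}. In the second case the new circle
through $*$ passes through one of its ends, so Lemma~\ref{trade} applies.

\item {\it Opening an island $P$} that is joined to $C$ by an arc in
$F\cap R_+$ gives $(F,k)\succ(F',k-1)$ for $k\ge1$.

Push a finger along the arc into $P$ and use Lemma~\ref{finger}. Then replace
the rest of $P$ by strips, as above. Their cores may be any system of arcs
cutting $P$ into a disk. All their sides lie on $C$.
\end{enumerate}

Thus move (3) spends a stabilization and move (2) can recover it. However, a cut
must not disconnect an unopened island from $C$. We avoid this by always
treating a small part of the surface first.

A {\it branch} is either the component of $F$ containing $*$, or the part of
that component lying beyond a separating strip whose sides are on $C$. In the
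second case, moves inside the branch do not touch the arc of $C$ that runs
through $*$ from one side of the strip to the other. Both sides therefore remain
on $C$.

\begin{lemma}\label{clear}
If a branch $B$ contains fewer than $2^k$ islands, then moves inside $B$ lead to
a standard subsurface $F'$ in which all these islands have been opened, with
$(F,k)\succ(F',k)$.
\end{lemma}

\begin{proof}
We use induction on the number of islands in $B$, for all $k$ at once. If there
are none there is nothing to prove. Otherwise $k\ge1$.

Consider the components of $B\cap R_+$ that meet $C$. Suppose that none is
adjacent to an island. Since $B$ is connected, one of them is joined by a strip
to a component missing $C$. The sides of that strip are not on $C$, so the first
component contains an arc from $C$ to another boundary circle. Cut along this
arc. The branch remains connected and has fewer boundary circles. After finitely
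many such cuts, some island $P\subset B$ is joined to $C$ in $B\cap R_+$.

Let $P$ have genus $j$ and boundary circles $\gamma_0,\dots,\gamma_l$, where the
joining arc ends on $\gamma_0$. Open $P$, using a strip from $\gamma_0$ to each
other $\gamma_i$ and $2j$ strips from $\gamma_0$ to itself. We now have $k-1$
stabilizations. If one of the new strips is nonseparating, cut it. This restores
$k$ stabilizations, and induction applies.

Otherwise $j=0$, and $l\ge2$ since $\chi(P)<0$. Beyond the new strips lie $l$
disjoint branches inside $B$. One of them contains fewer than $2^{k-1}$ islands.
By induction we can open all of these and still have $k-1$ stabilizations.

Now cut the strip leading to that branch. This restores $k$ stabilizations, and
the part cut off has no islands. What remains of $B$ is a branch with fewer
islands than before, so induction completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
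Remove a thin collar of the boundary from $\Sigma$, and make the result into a
standard subsurface $F$ by a free isotopy. By Lemmas~\ref{noannuli}
and~\ref{selflink}, $T(F)$ represents $K$ and has self-linking number $\SL(K)$.
Hence
$$\delta_3(K)=\chi(F\cap R_+)-\chi(F)
=\#\{\text{strips}\}-\sum_{\text{islands }P}\chi(P).$$
There are therefore at most $\delta_3(K)$ islands. Put
$k=\lceil\log_2(\delta_3(K)+1)\rceil$, and open all the islands using
Lemma~\ref{clear}. Cut all remaining strips, and then cut along arcs in $R_+$
until only disks remain. If $F'$ is this union of disks, then
$(F,k)\succ(F',k)$.

By Lemma~\ref{selflink}, $T(F')$ is an unlink whose components have self-linking
number $-1$. It is thus the closure of a trivial braid \cite{el93,bw}. So
$T_k(F')$ has a band presentation of Euler characteristic $\chi(F')$. By
Lemma~\ref{transfer}, $T_k(F)$ has one of Euler characteristic $\chi(F)$, that
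is, of genus $g_3(K)$. Its self-linking number is $\SL(K)-2k$, so by
(\ref{count}) it has $\delta_3(K)+k$ negative bands.
\end{proof}

One consequence concerns the crossing change method of \cite{liv}.

\begin{corollary}
Every knot $K$ can be turned into a quasipositive knot with $\tau=g_4=g_3(K)$ by
changing $\delta_3(K)+\lceil\log_2(\delta_3(K)+1)\rceil$ negative crossings. If
$\SL(K)=2\tau(K)-1$, then at least $\delta_3(K)$ crossing changes are needed.
\end{corollary}

\begin{proof}
Replace each negative band given by Theorem~\ref{main} by its inverse. Each
replacement is one crossing change. The result is a positive band presentation
of genus $g_3(K)$, so the inequalities $(\slk+1)/2\le\tau\le g_4$ of
\cite{liv,pl} are equalities for it. A crossing change alters $\tau$ by at most
1, which gives the second statement.
\end{proof}

We do not know whether the logarithm in Theorem~\ref{main} can be replaced by a
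constant, or whether a similar bound holds with $\delta_r$ in place of
$\delta_3$. Finally, Orevkov \cite{or} proved that a connected sum is
quasipositive only if its summands are. By Corollary~\ref{stable}, a
quantitative form of his theorem, stating that $m(nK)$ is unbounded whenever $K$
is not quasipositive, would imply that every knot with $\delta_r=0$ is
quasipositive.

\begin{thebibliography}{99}

\bibitem{be} D. Bennequin, {\it Entrelacements et \'equations de Pfaff},
Ast\'erisque 107--108 (1983), 87--161.

\bibitem{bw} J. Birman and N. Wrinkle, {\it On transversally simple knots},
J. Differential Geom. 55 (2000), 325--354.

\bibitem{breen} J. Breen, {\it Lagrangian slice disks with symplectomorphic
exteriors}, arXiv:2601.02524.

\bibitem{bz} J. Breen and A. Zupan, {\it Convex ribbon disks, quasipositivity,
and Lagrangian sliceness}, arXiv:2611.05331.

\bibitem{el92} Y. Eliashberg, {\it Contact 3--manifolds twenty years since
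J.~Martinet's work}, Ann. Inst. Fourier 42 (1992), 165--192.

\bibitem{el93} Y. Eliashberg, {\it Legendrian and transversal knots in tight
contact 3--manifolds}, in Topological Methods in Modern Mathematics, Publish or
Perish (1993), 171--193.

\bibitem{em} Y. Eliashberg and E. Murphy, {\it Making cobordisms symplectic},
J. Amer. Math. Soc. 36 (2023), 1--29.

\bibitem{et} J. Etnyre, {\it Legendrian and transversal knots}, in Handbook of
Knot Theory, Elsevier (2005), 105--185.

\bibitem{gi} E. Giroux, {\it Convexit\'e en topologie de contact},
Comment. Math. Helv. 66 (1991), 637--677.

\bibitem{hik} J. Hamer, T. Ito and K. Kawamuro, {\it Positivities of knots and
links and the defect of Bennequin inequality}, Exp. Math. 31 (2022).

\bibitem{ho} K. Honda, {\it On the classification of tight contact structures I},
Geom. Topol. 4 (2000), 309--368.

\bibitem{hkm} K. Honda, W. Kazez and G. Mati\'c, {\it Contact structures,
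sutured Floer homology and TQFT}, arXiv:0807.2431.

\bibitem{is} N. Iida and T. Suzuki, {\it Bennequin-sharp links are strongly
quasipositive}, arXiv:2611.38740.

\bibitem{ik} T. Ito and K. Kawamuro, {\it The defect of Bennequin--Eliashberg
inequality and Bennequin surfaces}, arXiv:1703.09322.

\bibitem{ka} Y. Kanda, {\it On the Thurston--Bennequin invariant of Legendrian
knots and non exactness of Bennequin's inequality}, Invent. Math. 133 (1998),
227--242.

\bibitem{liv} C. Livingston, {\it Computations of the Ozsv\'ath--Szab\'o knot
concordance invariant}, Geom. Topol. 8 (2004), 735--742.

\bibitem{or} S. Orevkov, {\it Quasipositive links and connected sums},
arXiv:1906.03454.

\bibitem{osh} S. Orevkov and V. Shevchishin, {\it Markov theorem for transversal
links}, J. Knot Theory Ramifications 12 (2003), 905--913.

\bibitem{ostau} P. Ozsv\'ath and Z. Szab\'o, {\it Knot Floer homology and the
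four-ball genus}, Geom. Topol. 7 (2003), 615--639.

\bibitem{oscontact} P. Ozsv\'ath and Z. Szab\'o, {\it Heegaard Floer homology
and contact structures}, Duke Math. J. 129 (2005), 39--61.

\bibitem{pl} O. Plamenevskaya, {\it Bounds for the Thurston--Bennequin number
from Floer homology}, Algebr. Geom. Topol. 4 (2004), 399--406.

\bibitem{r83} L. Rudolph, {\it Braided surfaces and Seifert ribbons for closed
braids}, Comment. Math. Helv. 58 (1983), 1--37.

\bibitem{r93} L. Rudolph, {\it Quasipositivity as an obstruction to sliceness},
Bull. Amer. Math. Soc. 29 (1993), 51--59.

\bibitem{wr} N. Wrinkle, {\it The Markov theorem for transverse knots},
PhD thesis, Columbia University (2002).

\end{thebibliography}

\end{document}
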